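\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tBh}{{\widetilde B_h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Fractal Weyl laws for general openings]
{Fractal Weyl laws for quantum baker's maps with general openings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Statement of the results}
Nonnenmacher and Zworski \cite[Theorem 1]{NZ} proved the fractal Weyl law for
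the Walsh quantization of a baker's map from which whole strips have been
removed. A power of that quantum map is a tensor product, so its spectrum can
be written down. Here we prove the same asymptotics when the opening contains
an interval $[t,1)$ with an arbitrary real edge $t$. The tensor structure is
then lost, the trapped set need not be of finite type, and the Weyl exponent
takes every value in $(0,1)$. We then consider all other openings, and the
Fourier quantization of the map.

Fix an integer $D\ge2$ and write $\TT=\RR/\ZZ\simeq[0,1)$. A \emph{wall} is a
finite union $I\ne\TT$ of intervals $[a,b)$, and its complement is the opening.
We put
\[
C_I=\{q\in\TT:\ D^nq\in I\text{ for all }n\ge0\},\qquad \nu=\dim C_I,
\]
where $\dim$ is the Hausdorff dimension. We always assume $0<\nu<1$.

Let $N=(2\pi h)^{-1}$, and let $\Pi_I$ be the orthogonal projector in $\CC^N$
onto the basis vectors $e_j$, $0\le j<N$, with $j/N\in I$. When $N=D^k$ we
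identify $j$ with its word of $k$ digits, and call the word \emph{kept} if
$j/N\in I$. Each $\Omega\in U(D)$ defines a unitary operator
\[
U_\Omega\,e_{aw}=\sum_{b=0}^{D-1}\Omega_{ba}\,e_{wb}
\qquad(a\text{ a digit},\ w\text{ a word of length }k-1).
\]
With $\F_D$ the unitary discrete Fourier transform, the open Walsh map is
\[
\tBh=U_{\F_D^*}\Pi_I .
\]
We write $n(B,r)$ for the number of eigenvalues of $B$ with $|\lambda|\ge r$,
counted with algebraic multiplicity. We write $P_k(I)$ for the number of words
of length $k$ all of whose cyclic rotations are kept. Finally, $M[S]$ denotes
the submatrix of $M$ with rows and columns in $S$.

\begin{thm}\label{t:1}
Let $0\in\cA\subset\{0,\dots,D-1\}$ and $0<t\le1$, and let
\begin{equation}\label{e:wall}
I=\{q\in[0,t):\ \lfloor Dq\rfloor\in\cA\}.
\end{equation}
Suppose that the leading principal minors of $\F_D^*[\cA]$ are nonzero. Then,
for every $k$, the matrix $\tBh$ has exactly $P_k(I)$ nonzero eigenvalues.
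There is a radius $0<r_0\le D^{(\nu-1)/2}$, given by \eqref{e:r0}, such that
for $r>0$, $r\neq r_0$,
\[
n(\tBh,r)=(2\pi)^{-\nu}\chi_{[0,r_0]}(r)\,h^{-\nu}+o(h^{-\nu}),
\qquad h=(2\pi D^k)^{-1}\to0 .
\]
More precisely, $N^{-\nu}\sum_{\lambda\ne0}\delta_\lambda$ converges weakly to
the uniform probability measure on the circle $|\lambda|=r_0$.

The hypothesis on minors holds when $\cA$ contains all the digits. For each
$D\ge2$, every $\nu\in(0,1)$ is obtained from some wall $I=[0,t)$.
\end{thm}

The model of \cite[Theorem 1]{NZ} is the case $D=3$, $\cA=\{0,2\}$, $t=1$.
The simplest new case is $D=2$, $I=[0,3/4)$. For $k\ge2$ the number of nonzero
resonances is then the $k$-th Lucas number, and
$\nu=\log_2\frac{1+\sqrt5}2$, $r_0=2^{-\sqrt5/10}$.

One would like to have the law for every wall. That is false, even for the
binary map and a single interval. However, one arbitrarily small change of the
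block $\F_D^*$ restores the Weyl exponent for all walls at once.

\begin{thm}\label{t:2}
{\rm(a)} Let $D=2$ and $I=[11/64,53/64)$. Then
$\nu=\frac12\log_2\frac{1+\sqrt5}2$, but $\tBh$ has exactly $10$ nonzero
eigenvalues for every even $k\ge6$.

{\rm(b)} For each $\Omega$ in a dense subset of $U(D)$ there is $r_\Omega>0$
such that, for every wall $I$ and every $0<r\le r_\Omega$,
\[
n(U_\Omega\Pi_I,r)\ge\tfrac12P_k(I)\quad\text{for all }k,\qquad
\limsup_{k\to\infty}\frac{\log n(U_\Omega\Pi_I,r)}{\log N}=\nu .
\]
If the endpoints of $I$ are $D$-adic rationals, there are $C$ and $k_0$ such that
$C^{-1}N^\nu\le n(U_\Omega\Pi_I,r)\le CN^\nu$ for all large $k\in k_0\NN$.
\end{thm}

The Walsh model was introduced as a substitute for the open Balazs--Voros map
\cite{BV},
\[
B_h=\F_N^*\diag(\F_{N/D},\dots,\F_{N/D})\,\Pi_I,\qquad N\in D\NN .
\]
For that map we prove the upper half of the fractal Weyl law, with sharp
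cutoffs and for all $N$.

\begin{thm}\label{t:3}
For every wall $I$ and every $\epsilon>0$ there is $C$ such that
\[
n(B_h,r)\le C\big(\log(2/r)\big)^3N^{\nu+\epsilon},\qquad
0<r\le1,\quad N\in D\NN .
\]
For walls of the form \eqref{e:wall} this holds with $\epsilon=0$. In
particular it holds with $\epsilon=0$ for the $3$-baker \cite[(1.4)]{NZ}.
\end{thm}

We do not prove a lower bound for $B_h$, so the conjectures of
\cite[\S4.6]{NZ} are not settled here. As in \cite{NZ}, our results on the
Walsh model are restricted to $N=D^k$.

\subsection{Organization of the paper}
Earlier work is discussed in \S\ref{s:back}. The symbolic dynamics is developed
in \S\ref{s:cl} and related to the quantum maps in \S\ref{s:q}.
Theorem~\ref{t:1} is proved in \S\ref{s:one}. The main step there is an exact
formula for the product of the nonzero eigenvalues. Theorems~\ref{t:2} and
\ref{t:3} are proved in \S\ref{s:all} and \S\ref{s:bv}.

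\section{Motivation and background}\label{s:back}

\subsection{Survey of related results}
Upper bounds on resonances in terms of the dimension of the trapped set begin
with Sj\"ostrand \cite{Sj}. For smooth open quantum maps they are due to
Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ}. For baker's maps with a smooth
cutoff they were proved by Dyatlov and Jin \cite{DJ}, and refined by Li
\cite{Li} and Cunningham \cite{Cu}. The smooth cutoff suppresses diffraction at
the discontinuities. Theorem~\ref{t:3} allows that diffraction, also when the
discontinuities meet the trapped set.

The Walsh model opened along whole strips was solved in \cite{NZ}, and its
eigenstates were studied in \cite{KNNS}. Such openings give only the exponents
$\log m/\log D$ with $m$ an integer, and no fractal exponent when $D=2$. The
law can fail for them when the relevant block of $\F_D^*$ is singular
\cite[Remark 5.2]{NZ}. In Theorem~\ref{t:2}(a) it fails although no minor of
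$\F_2^*$ vanishes.

Openings which are general intervals have been studied numerically
\cite{PCWE,Er}. The work closest to ours is that of Ermann \cite{Er}. He bounds
the number of nonzero Walsh eigenvalues by the number of vertices on cycles of
a de Bruijn graph, and observes the fractal Weyl exponent numerically for six
intervals. We know of no earlier proof of the fractal Weyl law for the Walsh
map with openings of this kind.

\subsection{Origin of the methods}
The walls \eqref{e:wall} lead to the $\beta$-shifts of R\'enyi and Parry
\cite{Pa}, whose renewal structure is classical. These shifts are hereditary,
that is, stable under lowering letters \cite{Kw}. Computing a determinant on a
hereditary set by triangular factorization is an idea of Smith, Wilf and
Lindstr\"om \cite{Lin}. We apply it to a first return operator of the quantum
map.

The use of integrality to limit the number of small eigenvalues in
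\S\ref{s:all} is familiar from L\"uck's approximation theorem \cite{Lu}. In
\S\ref{s:bv} we combine an escape function, as in \cite{Sj,NSZ}, with the
expansion of the Cauchy kernel used in the fast multipole method \cite{GR}.

\section{Classical dynamics}\label{s:cl}

\subsection{General walls}\label{s:gen}
We use two known results. A closed set invariant under $q\mapsto Dq$, with
topological entropy $H$, has dimension $H/\log D$
\cite[Proposition III.1]{Fu}. The dimension of the set of points whose orbits
avoid a finite union of open intervals depends continuously on the endpoints
of these intervals \cite{Ra}. Including or excluding endpoints changes $C_I$
only by a countable set.

Call $I$ a \emph{Markov wall} if its endpoints lie in $D^{-k_1}\ZZ$ for some
$k_1$. It defines a subshift of finite type, whose transition matrix $M_I$ has
spectral radius $D^\nu$. For any wall $I$ there are Markov walls
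\begin{equation}\label{e:sand}
I_-\subset I\subset I_+,\qquad\dim C_{I_\pm}\text{ arbitrarily close to }\nu .
\end{equation}
Let $a_n$ be the number of $D$-adic intervals of length $D^{-n}$ which contain
a point $q$ with $q,Dq,\dots,D^{n-1}q\in I$. Counting paths of $M_{I_+}$ gives
\begin{equation}\label{e:an}
a_n\le C_\epsilon D^{n(\nu+\epsilon)} .
\end{equation}

\subsection{One-sided walls}
In the rest of this section $I$ is given by \eqref{e:wall}. For words of equal
length, $\le$ is the lexicographic order. We write $y\preceq x$ if $y_i\le x_i$
for all $i$. A \emph{lower set} is a set of words which, together with $x$,
contains every $y\preceq x$. We put $x_{[i,j]}=x_i\cdots x_j$ and call such
words factors of $x$.

Let $\mathbf t$ be the expansion of $t$ in base $D$ which does not end in
zeros. A word $w$ of length $k$ is kept if and only if $w_1\in\cA$ and
$w\le\mathbf t_{[1,k]}$. Up to a countable set, $C_I$ is coded by
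\[
X=\{x\in\cA^\NN:\ \sigma^nx\le\mathbf t\text{ for all }n\ge0\},
\]
where $\sigma$ is the shift. Let $\tau$ be the largest element of $X$. Then
\begin{equation}\label{e:self}
\sigma^n\tau\le\tau,\qquad n\ge0,
\end{equation}
and replacing $\mathbf t$ by $\tau$ does not change $X$.

Let $\cL_n$ be the set of words of length $n$ occurring in $X$, and
$\cL=\bigcup\cL_n$. Extending words by zeros shows that a word over $\cA$ is in
$\cL$ exactly when each of its suffixes is at most the prefix of $\mathbf t$ of
the same length. The same holds with $\tau$ in place of $\mathbf t$. In
particular $\cL_n$ is a lower set. It also follows that the two-sided sequences
all of whose factors of length $k$ are kept form the set
\[
X_k=\{x\in\cA^\ZZ:\ x_{[j+1,j+k]}\le\tau_{[1,k]}\text{ for all }j\},
\]
and that all these factors lie in $\cL_k$. If $\cP_k$ is the set of
$k$-periodic elements of $X_k$, then $\#\cP_k=P_k(I)$.

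From now on we rename the letters of $\cA$ as $0,\dots,m-1$, in increasing
order. A word fails to be in $\cL$ exactly when it has a factor
\begin{equation}\label{e:forb}
\tau_{[1,j-1]}\,c,\qquad c>\tau_j .
\end{equation}
Since $X$ is uncountable, $\tau_1\ge1$ and $\sum\tau_j>1$. Hence there is a
unique $\beta>1$ with
\begin{equation}\label{e:beta}
\sum_{j\ge1}\tau_j\beta^{-j}=1 .
\end{equation}

\subsection{Hereditary codes}
A \emph{hereditary code} is a set $\cG$ of nonempty words, none of which is a
prefix of another, with the following property: if $g\in\cG$, then every
nonempty suffix of $g$, and every word $y\preceq g$, begins with an element of
$\cG$. Let $\cG^*$ be the set of concatenations of elements of $\cG$, and let
$Z_n$ consist of those of length $n$. Each of them factors uniquely. A
two-sided sequence is \emph{$\cG$-admissible} if an element of $\cG$ starts at
each of its positions.

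\begin{lem}\label{l:code}
If $\cG$ is a hereditary code, then $\cG^*$ is a lower set and is closed under
taking suffixes. Suppose in addition that $|g|\le k$ for all $g\in\cG$. Then
the $\cG$-admissible sequences are the two-sided concatenations of elements of
$\cG$, and their factorization is unique. For any real function $f$ on letters,
with $S_f(x)=\sum_if(x_i)$,
\begin{equation}\label{e:per}
\sum_{\substack{x\ \cG\text{\rm-admissible}\\ \sigma^kx=x}}f(x_0)
=\sum_{g\in\cG}S_f(g)\,\#Z_{k-|g|}.
\end{equation}
\end{lem}

\begin{proof}
A word is in $\cG^*$ if and only if each of its nonempty suffixes begins with
an element of $\cG$. One implication follows from the definition, and the other
from parsing the word from the left. This gives the first statement. In the
same way, two-sided concatenations are admissible.

In an admissible sequence, call $n$ a cut if no element of $\cG$ starts at or
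before $n$ and ends after $n$. Parse the sequence to the right from any
position $n_0$. By the suffix property, each factor ending after $n_0+k$ ends
at a cut. Thus the cuts are unbounded in both directions. The word between two
cuts is in $\cG^*$, so a factorization exists. In any factorization each factor
ends at a cut and contains no other cut, which proves uniqueness.

The factorization of a $k$-periodic sequence is therefore $k$-periodic. Such a
sequence is specified by the factor $g$ covering position $0$, the place of
that position in $g$, and the word of $Z_{k-|g|}$ completing the period. This
gives \eqref{e:per}.
\end{proof}

Consider
\[
\cG_\infty=\{\tau_{[1,j-1]}\,c:\ j\ge1,\ 0\le c<\tau_j\}.
\]
A word begins with an element of $\cG_\infty$ exactly when it is strictly
smaller than the prefix of $\tau$ of the same length. By \eqref{e:self},
$\cG_\infty$ is a hereditary code. So is the set $\cG_{\le n}$ of its words of
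length at most $n$. To describe $X_k$ exactly we need one more word. The
argument is a standard one from the theory of Lyndon words.

\begin{lem}\label{l:Gk}
Let $p\le k$ be the least period of $\tau_{[1,k]}$ and put $v=\tau_{[1,p]}$.
Then $\cG^{(k)}=\cG_{\le p}\cup\{v\}$ is a hereditary code, and its admissible
sequences are the elements of $X_k$.
\end{lem}

\begin{proof}
Only the proper suffixes of $v$ need to be checked. Suppose that
$\tau_{[i+1,p]}=\tau_{[1,p-i]}$ with $0<i<p$. Using \eqref{e:self} twice, we get
\[
\tau_{[p+1,k]}\le\tau_{[p-i+1,k-i]}\le\tau_{[1,k-p]}=\tau_{[p+1,k]}.
\]
Then $i$ is a period of $\tau_{[1,k]}$, a contradiction. Hence
$\tau_{[i+1,p]}<\tau_{[1,p-i]}$, and this suffix begins with an element of
$\cG_{\le p}$.

Admissibility means that every factor of length $p$ is at most $v$. Since
$\tau_{[1,k]}$ is a prefix of $vvv\cdots$, this is equivalent to membership
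in $X_k$.
\end{proof}

\subsection{Counting words}
Put
\[
\mu=\sum_{g\in\cG_\infty}|g|\beta^{-|g|},\qquad
\bar f=\frac1\mu\sum_{g\in\cG_\infty}S_f(g)\beta^{-|g|}.
\]

\begin{lem}\label{l:count}
There is $C_0\ge1$ with $C_0^{-1}\beta^n\le\#\cL_n\le C_0\beta^n$. In
particular $\beta=D^\nu$ and $a_n\le C_0D^{n\nu}$. For every $f$,
\begin{gather}
\sum_{x\in\cP_k}f(x_0)=(\bar f+o(1))\,\beta^k,\label{e:perf}\\
\sum_{x\in\cL_n}|S_f(x)-n\bar f|=o(n\beta^n).\label{e:lln}
\end{gather}
Taking $f=1$ gives $P_k(I)\sim\beta^k=N^\nu$.
\end{lem}

\begin{proof}
Here $Z_n$ refers to $\cG_\infty$. Form a random sequence $\xi$ by
concatenating independent words $g\in\cG_\infty$, chosen with probabilities
$\beta^{-|g|}$. These sum to $1$ by \eqref{e:beta}. The probability that a
factor ends at position $n$ is $\beta^{-n}\#Z_n$. Since $0\in\cG_\infty$, it is
positive, and it tends to $1/\mu$ by the renewal theorem
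\cite[Chapter XIII]{Fe}.

We have $Z_n\subset\cL_n$. Parsing from the left writes each word of $\cL_n$ as
$y\,\tau_{[1,j]}$ with $y\in Z_{n-j}$ and $0\le j\le n$. This gives the bounds
on $\#\cL_n$, so $X$ has entropy $\log\beta$. Also $a_n\le\#\cL_n$.

A $k$-periodic sequence is $\cG_{\le k}$-admissible exactly when it is in
$\cP_k$ and has no factor equal to $\tau_{[1,k]}$. This excludes at most $k$
elements of $\cP_k$. By \eqref{e:per}, the left side of \eqref{e:perf} is
therefore $\sum_{|g|\le k}S_f(g)\#Z_{k-|g|}+O(k)$. Dominated convergence gives
\eqref{e:perf}.

By the strong law of large numbers, $S_f(\xi_{[1,n]})/n\to\bar f$ almost
surely. These variables are bounded, so
\[
\beta^{-n}\sum_{y\in Z_n}|S_f(y)-n\bar f|
\le\mathbb E\,|S_f(\xi_{[1,n]})-n\bar f|=o(n).
\]
Summing over the decompositions $y\,\tau_{[1,j]}$ proves \eqref{e:lln}.
\end{proof}

\section{Quantized maps and relations}\label{s:q}

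\subsection{The classical limit}
Let $I$ be any wall and $\Omega\in U(D)$. For $q=j/N$ and $p'=l/N$ we have
\begin{gather*}
(\F_NU_\Omega\Pi_I)_{lj}=N^{-1/2}\alpha(p',q)\,e^{-2\pi iNDp'q},\\
\alpha(p',q)=\chi_I(q)\sum_b\Omega_{b,\lfloor Dq\rfloor}\,e^{-2\pi ibp'} .
\end{gather*}
The amplitude is a finite sum of smooth functions truncated to intervals in
$q$. This is the form treated in the proof of \cite[Proposition 5.1]{NZ}. Thus
$U_\Omega\Pi_I$ quantizes, in the sense of \cite[\S4.4]{NZ}, the relation
\[
(q,p)\longmapsto(Dq,p'),\qquad q\in I,\quad Dp'=p\ \text{ in }\TT,
\]
with jump probabilities $|\alpha(p',q)|^2/D$. Its forward trapped set is
$\Gamma_-=C_I\times\TT$, and its unstable manifolds $W_+$ are horizontal. So
$\nu=\dim(\Gamma_-\cap W_+)$, as in \cite[Theorem 1]{NZ}.

\subsection{Closed paths}\label{s:paths}
The number of nonzero eigenvalues of a matrix $M$ is the degree of
$\det(1-zM)$. If we view $M$ as a weighted directed graph, then as formal
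series
\[
\det(1-zM)=\prod_\gamma\big(1-z^{|\gamma|}w(\gamma)\big).
\]
Here $\gamma$ runs over primitive closed paths up to rotation, and $w(\gamma)$
is the product of the weights along $\gamma$. Vertices on no closed path can
thus be deleted without changing the nonzero spectrum.

For $M=U_\Omega\Pi_I$, the closed paths of length $n$ are the $n$-periodic
sequences $x$ whose factors of length $k$ are all kept. The weight of such a
path is
\begin{equation}\label{e:weight}
\prod_{j=1}^n\Omega_{x_{j+k}\,x_j}.
\end{equation}

\section{Resonances for one-sided walls}\label{s:one}

We now make the assumptions of Theorem~\ref{t:1}. In this section $\Omega$
denotes the $m\times m$ matrix $\F_D^*[\cA]$. The hypothesis on minors gives
\[
\Omega=LV,
\]
where $L$ is lower triangular with unit diagonal and $V$ is upper triangular
with nonzero diagonal entries $d_0,\dots,d_{m-1}$. The $d_c$ are the ratios of
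successive leading minors. We define
\begin{equation}\label{e:r0}
f(c)=\log|d_c|,\qquad r_0=e^{\bar f}.
\end{equation}
For a matrix $M$ and words $x,y$ of equal length we write
$M(y,x)=\prod_iM_{y_ix_i}$. Then $L(y,x)=0$ unless $x\preceq y$, and
$V(y,x)=0$ unless $y\preceq x$.

\subsection{The product of the nonzero eigenvalues}

\begin{prop}\label{p:det}
The matrix $\tBh$ has exactly $P_k(I)$ nonzero eigenvalues. Their product has
modulus $\prod_{x\in\cP_k}|d_{x_0}|$.
\end{prop}

\begin{proof}
Let $\cG=\cG^{(k)}$, and let $Z=Z_k$ refer to this code. For a word $x$ of
length $k$ and $g\in\cG$, write $x=x'_gx''_g$ with $|x'_g|=|g|$. On
$(\CC^m)^{\otimes k}$ define
\[
R(z)\,e_x=\sum_{g\in\cG}z^{|g|}\,\Omega(g,x'_g)\,e_{x''_g\,g}.
\]
Since $\cG^*$ is closed under suffixes, $R(z)$ preserves
$\CC^Z=\operatorname{span}\{e_x:x\in Z\}$. We restrict it to this subspace.

A closed path of $R(z)$ is the same as a periodic sequence of words of $\cG$,
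because the vertex is always the word formed by the last $k$ letters. By
Lemmas~\ref{l:code} and \ref{l:Gk}, the primitive closed paths correspond
bijectively to the periodic orbits of $X_k$. An orbit of least period $n$
receives the weight \eqref{e:weight} times $z^n$. Hence
\[
\det(1-z\tBh)=\det(1-R(z)).
\]

Each word of $Z$ is uniquely $yg$ with $g\in\cG$ and $y\in Z_{k-|g|}$. The row
of $R(z)$ with this index is $z^{|g|}$ times the same row of $R=R(1)$. By
\eqref{e:per}, the sum of these exponents over all rows is $P_k(I)$. Therefore
\begin{equation}\label{e:lead}
\det(1-z\tBh)=\pm z^{P_k(I)}\det R+\text{terms of lower degree}.
\end{equation}

It remains to compute $\det R$. Since $Z$ is a lower set, $V^{\otimes k}$
restricts to an invertible operator $\mathbf V$ on $\CC^Z$. From
$\Omega V^{-1}=L$ we obtain
\[
\mathbf VR\mathbf V^{-1}e_x
=\sum_{g\in\cG}L(g,x'_g)\;e_{x''_g}\otimes V^{\otimes|g|}e_g .
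\]
Thus $\mathbf VR\mathbf V^{-1}=R_3R_2R_1$, with the following operators on
$\CC^Z$:
\begin{gather*}
R_1e_x=\sum_{g\in\cG}L(g,x'_g)\,e_{g\,x''_g},\\
R_2e_{gy}=e_{yg},\qquad R_3e_{yg}=e_y\otimes V^{\otimes|g|}e_g
\qquad(g\in\cG,\ y\in Z_{k-|g|}).
\end{gather*}

Each word occurring in $R_1e_x$ is $\succeq x$. It equals $x$ only when $g$ is
the unique prefix of $x$ in $\cG$, and then its coefficient is $1$. So
$\det R_1=1$. By unique factorization, $R_2$ is a permutation. Each word
occurring in $R_3e_{yg}$ is $\preceq yg$, and the diagonal coefficient is
$\prod_id_{g_i}$. Using \eqref{e:per} again, we find
\[
\log|\det R|=\sum_{g\in\cG}S_f(g)\,\#Z_{k-|g|}=\sum_{x\in\cP_k}f(x_0).
\]
Together with \eqref{e:lead} this proves the proposition.
\end{proof}

By \eqref{e:perf}, the geometric mean of the moduli of the nonzero eigenvalues
tends to $r_0$. To prove concentration it is enough to show that few
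eigenvalues are noticeably larger. Singular values suffice for this.

\subsection{Singular values}
Let $S$ be a lower set of words of length $n$. Let $M_1$ be a tensor product of
lower triangular matrices and $M_2$ a tensor product of upper triangular ones.
Then $M_1^*$ and $M_2$ preserve $\CC^S$, so for any $M$
\begin{equation}\label{e:tri}
(M_1MM_2)[S]=M_1[S]\,M[S]\,M_2[S].
\end{equation}
In particular $\Omega^{\otimes n}[S]=L^{\otimes n}[S]\,V^{\otimes n}[S]$, with
inverse $(V^{-1})^{\otimes n}[S]\,(L^{-1})^{\otimes n}[S]$. The singular values
$s_j$ of $\Omega^{\otimes n}[S]$ therefore satisfy
\begin{equation}\label{e:sv}
|\log s_j|\le Cn,\qquad\sum_j\log s_j=\sum_{x\in S}S_f(x),
\end{equation}
where $C$ depends only on $\Omega$. We put $W_n=\Omega^{\otimes n}[\cL_n]$.

\begin{lem}\label{l:W}
For $r>r_0$ and $\epsilon>0$ there is $n\ge1$ such that at most
$\epsilon\beta^n$ singular values of $W_n$ exceed $r^n$.
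\end{lem}

\begin{proof}
We will choose large integers $\kappa$, $b$, $l$, in this order, and put
$n=\kappa l+(\kappa-1)b$. Split the words of length $n$ as
\[
x^1y^1x^2\cdots y^{\kappa-1}x^\kappa,
\]
with blocks $x^i$ of length $l$ and buffers $y^i$ of length $b$. Take $y^0$ and
$y^\kappa$ to be empty. Let $Y$ be the set of words with
$y^{i-1}x^iy^i\in\cL$ for all $i$. It is a lower set containing $\cL_n$.

A word of $Y\setminus\cL_n$ has a factor \eqref{e:forb} which covers a whole
buffer. If that factor has length $j\ge b$, there are at most $\kappa j$
choices for its position and $m$ for its last letter. The rest of the word
splits into at most $2\kappa$ words of $\cL$. Hence
\[
\#(Y\setminus\cL_n)\le\kappa mC_0^{2\kappa}\beta^n\sum_{j\ge b}j\beta^{-j}.
\]
Given $\kappa$, we fix $b$ so that $\#Y\le(C_0+1)\beta^n$ for all $l$.

Apply \eqref{e:tri} with $S=Y$. Let $M_1$ and $M_2$ act by $L$ and $V$ on the
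letters of the buffers, and let $M$ act by $\Omega$ on the letters of the
blocks. Each of the three is the identity on the remaining letters. Then
$M_1MM_2=\Omega^{\otimes n}$ and $\|M_1\|\|M_2\|\le C^{\kappa b}$. Since $W_n$
is a submatrix of $\Omega^{\otimes n}[Y]$, it suffices to count the singular
values of $M[Y]$ above $C^{-\kappa b}r^n$. We have
\[
M[Y]=\bigoplus_{\mathbf y}\ \bigotimes_{i=1}^\kappa
\Omega^{\otimes l}[Y_i(\mathbf y)],\qquad
Y_i(\mathbf y)=\{x:\ |x|=l,\ y^{i-1}xy^i\in\cL\},
\]
where $\mathbf y=(y^1,\dots,y^{\kappa-1})$. Each $Y_i(\mathbf y)$ is a lower set.

Choose one of the $\#Y$ singular values $s$ of $M[Y]$ uniformly at random. The
index $\mathbf y$ of its summand has the law of the buffers of a uniformly
random word of $Y$. Given $\mathbf y$, the variable $\log s$ is a sum of
$\kappa$ independent terms. By \eqref{e:sv},
\[
\operatorname{Var}(\log s\mid\mathbf y)\le C\kappa l^2\le\frac{Cn^2}\kappa,
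\qquad
\mathbb E(\log s\mid\mathbf y)=\sum_{i=1}^\kappa\mathbb E(S_f(x^i)\mid\mathbf y),
\]
where the $x^i$ are the blocks of the random word.

Each value of $x^i$ has probability at most $C_0^{2\kappa}\beta^{-l}$. So
\eqref{e:lln} gives $\mathbb E|S_f(x^i)-l\bar f|=o(l)$ as $l\to\infty$.
Consequently $n^{-1}\mathbb E(\log s\mid\mathbf y)\to\log r_0$ in probability.
By Chebyshev's inequality,
\[
\limsup_{l\to\infty}\ \mathbb P\big(s>C^{-\kappa b}r^n\big)
\le\frac C{\kappa\,\log^2(r/r_0)} .
\]
Since $\#Y\le(C_0+1)\beta^n$, the lemma follows on taking $\kappa$ large and
then $l$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{t:1}}
The entries of $W_n$ have modulus $D^{-n/2}$. Hadamard's inequality and
\eqref{e:sv} give
\[
\frac1{\#\cL_n}\sum_{x\in\cL_n}S_f(x)\le\frac12\log\big(D^{-n}\#\cL_n\big).
\]
By Lemma~\ref{l:count}, $r_0\le(\beta/D)^{1/2}=D^{(\nu-1)/2}<1$.

By \S\ref{s:paths}, the contraction $T=\tBh[\cL_k]$ has the same nonzero
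spectrum as $\tBh$. Fix $r\in(r_0,1)$ and $\epsilon>0$, take $n$ from
Lemma~\ref{l:W}, and let $k>n$. The matrix $T^n$ splits into blocks indexed by
$w\in\cL_{k-n}$, with columns $xw\in\cL_k$ and rows $wy\in\cL_k$. Different
blocks share no row and no column. The entry in position $(wy,xw)$ is
$\Omega(y,x)$, unless $xwy$ has a factor \eqref{e:forb} which starts in $x$ and
ends in $y$. In that case $w=\tau_{[i+1,i+k-n]}$ for some $1\le i\le n$.

Thus all but at most $n$ of the blocks are submatrices of $W_n$, and at most
$C_0\epsilon\beta^k+nm^n$ singular values of $T^n$ exceed $r^n$. Weyl's
inequality now gives
\[
\sum_\lambda\log^+\frac{|\lambda|}r
\le\frac1n\sum_j\log^+\frac{s_j(T^n)}{r^n}
\le(C_0\epsilon\beta^k+nm^n)\log\frac1r .
\]
Since $\epsilon$ is arbitrary, the left side is $o(\beta^k)$. There are
$P_k(I)\sim\beta^k$ nonzero eigenvalues, so letting $r$ decrease to $r_0$ gives
$\sum\log^+(|\lambda|/r_0)=o(\beta^k)$. On the other hand,
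Proposition~\ref{p:det} and \eqref{e:perf} give
$\sum_{\lambda\ne0}\log(|\lambda|/r_0)=o(\beta^k)$. Therefore
\[
\sum_{\lambda\ne0}\big|\log(|\lambda|/r_0)\big|=o(N^\nu).
\]

It follows that every weak limit of $N^{-\nu}\sum_{\lambda\ne0}\delta_\lambda$
is a probability measure on the circle $|\lambda|=r_0$. Counting closed paths
gives $|\tr T^j|\le m^j$, so the moments $\int\lambda^j$, $j\ge1$, of such a
limit vanish. The limit is thus the uniform measure. The asymptotics of
$n(\tBh,r)$ follow because $N^\nu=(2\pi h)^{-\nu}$.

Finally, the leading minors of $\F_D^*$ are nonzero multiples of Vandermonde
determinants with distinct nodes. Given $\nu\in(0,1)$, put $\beta=D^\nu$. By
\cite{Pa}, there is a sequence $\tau$ with digits in $\{0,\dots,D-1\}$, not
ending in zeros, which satisfies \eqref{e:self} and \eqref{e:beta}. By
Lemma~\ref{l:count}, the wall $[0,t)$ with $t=\sum\tau_jD^{-j}$ has exponent
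$\nu$. \qed

\section{Arbitrary walls in the Walsh model}\label{s:all}

\subsection{Proof of Theorem~\ref{t:2}(a)}
For $k\ge6$, a word is kept unless it begins with
\[
111,\quad11011,\quad110101,\quad000,\quad00100,\quad\text{or}\quad001010 .
\]
Call $j$ a repeat of a sequence $x$ if $x_j=x_{j+1}$. Avoiding the six words
means that each repeat is followed by the next one at distance $2$ or $4$.
Successive repeats then alternate between $00$ and $11$. There is also the
orbit of period $2$, which has no repeats. Hence
\[
\det(1-zM_I)=(1-z^2)\big(1-(z^2+z^4)^2\big).
\]
This polynomial has degree $10$, and its smallest positive zero gives the
stated value of $\nu$.

Let $x$ be an allowed sequence of period $n$. All its repeats have the same
parity. So $n$ is even, and $x$ is a concatenation of pairs
$(\eta_j,1-\eta_j)$ with $\eta$ of period $n/2$. If $k=2k'$, then
\[
\sum_{j=1}^nx_jx_{j+k}
=\sum_{j=1}^{n/2}\big(\eta_j\eta_{j+k'}+(1-\eta_j)(1-\eta_{j+k'})\big)
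\equiv\frac n2\pmod2 .
\]
The weight \eqref{e:weight} is therefore $(i/\sqrt2)^n$, whatever $x$ is. It
follows that $\det(1-z\tBh)=\det(1-izM_I/\sqrt2)$, which has degree $10$. \qed

\subsection{Proof of Theorem~\ref{t:2}(b)}
Consider the matrices $\Omega\in U(D)$ for which there is an odd integer
$Q\ge3$ such that
\begin{equation}\label{e:cong}
Q\Omega\text{ has entries in }\ZZ[i],\qquad Q\Omega\equiv\mathrm{Id}\pmod2 .
\end{equation}
They include the Cayley transforms $(1-2S)(1+2S)^{-1}$ of all skew-Hermitian
matrices $S$ with entries in $\ZZ[i,1/3]$. Indeed $\det(1+2S)\equiv1\pmod2$, so
inverting $1+2S$ introduces only odd denominators. Hence the matrices
satisfying \eqref{e:cong} are dense in $U(D)$.

Let $B=U_\Omega\Pi_I$. Modulo $2$, the matrix $QB$ equals
$U_{\mathrm{Id}}\Pi_I$, and $U_{\mathrm{Id}}$ is the cyclic rotation of words.
So in $\ZZ[i][z]$ we have
\[
\det(1-zQB)\equiv\prod_\gamma\big(1-z^{\#\gamma}\big)\pmod2,
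\]
where $\gamma$ runs over the rotation classes consisting of kept words. The
right side has degree $P_k(I)$ and leading coefficient $\pm1$. Thus the number
$d$ of nonzero eigenvalues of $B$ is at least $P_k(I)$.

The leading coefficient on the left is a nonzero Gaussian integer, so
$\prod_{\lambda\ne0}|\lambda|\ge Q^{-d}$. Since $|\lambda|\le1$, at most $d/2$
of the nonzero eigenvalues have modulus less than $Q^{-2}$. This proves the
first inequality, with $r_\Omega=Q^{-2}$.

Let $v_k(I)$ be the number of words of length $k$ lying on closed paths through
kept words. Together with \S\ref{s:paths}, we have shown that for
$0<r\le r_\Omega$
\[
\tfrac12P_k(I)\le n(B,r)\le v_k(I).
\]
Suppose that $I$ is a Markov wall and $k$ is large. Then $P_k(I)=\tr M_I^k$,
and $v_k(I)$ counts paths inside the irreducible components of $M_I$. The
Perron--Frobenius theorem gives $v_k(I)\le CN^\nu$. It also gives
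$P_k(I)\ge N^\nu/2$ for large $k$ divisible by the periods of all the
components. This proves the last statement.

Both $P_k(I)$ and $v_k(I)$ increase with $I$. The formula for the upper limit
therefore follows, for every wall, from \eqref{e:sand}. \qed

\section{The Balazs--Voros quantization}\label{s:bv}

By \eqref{e:an} and Lemma~\ref{l:count}, Theorem~\ref{t:3} is a consequence of
the next proposition.

\begin{prop}
Suppose that $a_n\le CD^{n\delta}$ for all $n$, where $0<\delta\le1$. Then
$n(B_h,r)\le C'(\log(2/r))^{3-\delta}N^\delta$ for all $0<r\le1$ and
$N\in D\NN$.
\end{prop}

\begin{proof}
We conjugate $B_h$ into the sum of an operator of small norm and a series of
operators of rank one. The constants below do not depend on $N$, on $r$, or on
the parameter $s$ introduced in Step 1.

\smallskip
\emph{Step 1: the weight.}
Say that $q$ escapes if, for some $n\ge0$, the points $D^jq$ with $j<n$ are
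interior to $I$ and $D^nq$ is interior to the opening. Let $K$ be the closed
set of points which do not escape. It contains $\partial I$. An arc around
$q\in I$ which misses $K$ is interior to $I$, so its image also misses $K$.
Hence
\begin{equation}\label{e:exp}
\dist(Dq,K)\ge D\dist(q,K),\qquad q\in I .
\end{equation}

A point of $K$ either stays in $I$ for $n$ steps, or stays in $I$ until it
reaches $\partial I$ at a time $j<n$. So $K$ meets at most
$a_n+\#\partial I\sum_{j<n}a_j\le CD^{n\delta}$ of the $D$-adic intervals of
length $D^{-n}$. In the circle $\RR/N\ZZ$ this gives
\begin{equation}\label{e:vol}
\big|\{x:\ \dist(x,NK)\le u\}\big|\le Cu^{1-\delta}N^\delta,\qquad u\ge1 .
\end{equation}
The same bound holds for the number of integer points of this set.

Let $s\ge8$, to be chosen in Step 4. We may assume $N\ge s$, since otherwise
$n(B_h,r)\le N\le s^{1-\delta}N^\delta$. Put
\[
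\rho(x)=\max\big(s,\dist(x,NK)\big),\qquad W=\diag\big(\rho(x)^{-s}\big).
\]

Let $\Pi_a$ be the projector on the positions in $[a/D,(a+1)/D)$. Put
$H_a=\F_N^*\Pi_a\F_N$ and $Ee_x=e_{Dx\bmod N}$. A comparison of matrix entries
shows that $B_h=\sqrt D\sum_aH_aE\,\Pi_a\Pi_I$. Thus
\[
WB_hW^{-1}=\sqrt D\sum_{a=0}^{D-1}(WH_aW^{-1})\,E_a,\qquad
E_a=WE\,\Pi_a\Pi_IW^{-1}.
\]

\smallskip
\emph{Step 2: the dilation.}
The operator $E_a$ is a partial permutation with weights
$(\rho(x)/\rho(Dx))^s$, $x/N\in I$. By \eqref{e:exp} these weights are at most
$1$, and they are at most $D^{-s}$ when $\dist(x,NK)\ge s$. By \eqref{e:vol} we
can write $E_a=E'_a+E''_a$, where $\|E'_a\|\le D^{-s}$ and $E''_a$ is a sum of
at most $Cs^{1-\delta}N^\delta$ operators of rank one and norm at most $1$.

\smallskip
\emph{Step 3: diffraction.}
Set $x_0=0$, $\ell_i=\rho(x_i)/s\ge1$ and $x_{i+1}=x_i+\ell_i$, as long as
$x_i<N$. The arcs $J_i=[x_i,x_{i+1})\cap[0,N)$ partition the circle. Let
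$J_i^*=\{x:\dist(x,x_i)\le4\ell_i\}$. Since $\rho$ is $1$-Lipschitz,
$|\rho/\rho(x_i)-1|\le4/s$ on $J_i^*$. It follows that
$(\rho/\rho(x_i))^{\pm s}\le C$ there. It also follows that the $J_i^*$
containing a given point have comparable $\ell_i$, so that they overlap
boundedly. Since $\|H_a\|\le1$, the operator
\[
H'_a=\sum_i\chi_{J_i^*}WH_aW^{-1}\chi_{J_i}
\]
satisfies $\|H'_a\|\le C$.

Write $\zeta^x=e^{2\pi ix/N}$ and $\omega=e^{2\pi i/D}$. For $x\ne y$,
\[
H_a(x,y)=\frac{\zeta^y\big(\omega^{(a+1)(x-y)}-\omega^{a(x-y)}\big)}
{N(\zeta^x-\zeta^y)} .
\]
For $y\in J_i$ and $x\notin J_i^*$ we have
\[
N|\zeta^y-\zeta^{x_i}|\le2\pi\ell_i,\qquad
N|\zeta^x-\zeta^{x_i}|\ge4\dist(x,x_i)\ge16\ell_i .
\]
So we may expand
\[
\frac1{N(\zeta^x-\zeta^y)}
=\sum_{n\ge0}\frac{(\zeta^y-\zeta^{x_i})^n}{N(\zeta^x-\zeta^{x_i})^{n+1}} .
\]
The $n$-th term has rank at most one, and its entries are bounded by
$2^{-n}/\dist(x,x_i)$. Its Hilbert--Schmidt norm on this range of $(x,y)$ is
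therefore at most $C2^{-n}$. Moreover $W\le s^{-s}$ everywhere, and
$W^{-1}\le C(s\ell_i)^s$ on $J_i$. Hence $WH_aW^{-1}-H'_a$ is a series of
operators of rank at most one, two for each pair $(i,n)$, with norms at most
$C2^{-n}\ell_i^s$.

If $D^j\le\ell_i<D^{j+1}$, then $D^j\le N$ and $J_i$ lies within distance
$2sD^{j+1}$ of $NK$. All such arcs, except possibly the last arc of the
partition, have length at least $D^j$. By \eqref{e:vol},
\begin{equation}\label{e:arcs}
\#\{i:\ D^j\le\ell_i<D^{j+1}\}\le Cs^{1-\delta}N^\delta D^{-j\delta}.
\end{equation}

\smallskip
\emph{Step 4: the determinant.}
We have obtained
\[
WB_hW^{-1}=B'+\sum_\iota A_\iota,\qquad
B'=\sqrt D\sum_aH'_aE'_a,\qquad\|B'\|\le C_1D^{-s},
\]
with $C_1\ge1$. The $A_\iota$ have rank at most one, and they come from
$H'_aE''_a$ and from $(WH_aW^{-1}-H'_a)E_a$. Choose
$s=\max(8,\log_D(4C_1/r))$, so that $s\le C\log(2/r)$.

For $|z|\le2/r$ we have $\|z(1-zB')^{-1}\|\le4/r\le D^s$. The function
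\[
\Phi(z)=\frac{\det(1-zB_h)}{\det(1-zB')}
=\det\Big(1-\sum_\iota z(1-zB')^{-1}A_\iota\Big)
\]
is holomorphic there, $\Phi(0)=1$, and its zeros are the inverses of the
eigenvalues of $B_h$ with $|\lambda|\ge r/2$.

Operators $K_\iota$ of rank at most one satisfy
$|\det(1+\sum K_\iota)|\le\prod(1+\|K_\iota\|)$. This follows by expanding the
determinant in exterior powers. With Steps 2 and 3 and \eqref{e:arcs} we get
\begin{align*}
\log|\Phi(z)|&\le Cs^{1-\delta}N^\delta
\Big(s+\sum_{j\ge0}D^{-j\delta}\sum_{n\ge0}
\log\big(1+C2^{-n}D^{(j+2)s}\big)\Big)\\
&\le Cs^{3-\delta}N^\delta\sum_{j\ge0}(j+2)^2D^{-j\delta}
\le Cs^{3-\delta}N^\delta .
\end{align*}
By Jensen's formula, $\Phi$ has at most $Cs^{3-\delta}N^\delta$ zeros in
$|z|\le1/r$. This proves the proposition.
\end{proof}

\end{document}
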